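# Difference schemes and the survival of symmetries of linear equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine which linear equations with constant coefficients retain their symmetry algebra under every consistent discretisation on a uniform lattice. If the scheme may depend arbitrarily (meromorphically) on the mesh size, they are the equations whose symbol defines a smooth hypersurface. For scale invariant equations and schemes with fixed mesh ratios, they are those whose symbol is nonsingular or has a simple or simple elliptic singularity. This covers every consistent scheme for the heat, Schrödinger and Klein–Gordon equations, and every scheme with fixed mesh ratios for the wave and Laplace equations. For the other scale invariant equations we find the exact order of accuracy that protects the symmetries and, when the singularity is isolated, count the symmetries that a given scheme loses.

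## 1. Introduction

A differential equation placed on a fixed lattice loses most of its point symmetries. When the equation is linear, they can often be recovered as operators involving several lattice sites [1]–[3].

Consider an equation in $n\ge2$ independent variables, time included,

$$f(\partial_1,\dots,\partial_n)\,u(x)=0, \tag{1.1}$$

where the symbol $f$ is a nonconstant complex polynomial. Let $T_i$ shift $x_i$ by a spacing $\sigma_i(h)$ that tends to zero with a mesh parameter $h$. A scheme for (1.1) is a difference equation on a finite stencil,

$$Fu=0,\qquad F=\sum_a c_a(h)\,T_1^{a_1}\cdots T_n^{a_n}, \tag{1.2}$$

whose continuous limit is (1.1).

Floreanini, Negro, Nieto and Vinet [1] showed that the heat equation written with one-sided differences has the symmetry algebra of the continuous equation. Levi, Negro and del Olmo [4] asked whether the symmetries depend on the discretisation. They obtained the same algebra for $\Delta_t-\Delta_x^2$ with other discrete derivatives, using an operator $\beta$ with $[\Delta,x\beta]=1$. In general $\beta$ is an infinite series in the shifts.

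This construction is an instance of umbral calculus, used on lattices by Dimakis, Müller-Hoissen and Striker [5]. Its most general form known to us is that of Levi, Tempesta and Winternitz [6, 7]: the substitution $\partial_i\to\Delta_i$, $x_i\to x_i\beta_i$ preserves the point and generalised symmetries of a linear equation. In a related direction, Bisio, D'Ariano and Perinotti [8] realised the Lorentz group on a particular quantum walk by a nonlinear change of wave vectors.

These works treat specially constructed discretisations. They do not say what happens for an arbitrary scheme (1.2), or whether symmetries can be lost. We answer both questions.

- We give a necessary and sufficient condition for a scheme to preserve the symmetry algebra. When it holds, every symmetry is also the limit of an exact symmetry with a finite stencil (Theorem 1).
- All schemes preserve the algebra if and only if $f$ and its gradient have no common complex zero (Theorem 2).
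- For scale invariant equations and fixed mesh ratios, the dilation alone decides the matter. For an isolated singularity the number of lost symmetries is a Milnor number minus a Tjurina number (Theorem 3).
- In that setting we find the sharp order of accuracy that guarantees preservation, and list the equations for which consistency is enough (Theorem 4 and its corollary).

Our method is to regard a scheme as a deformation of the hypersurface $f=0$. The tools are classical: multivariate umbral calculus [9], the infinitesimal criterion for triviality of a deformation and the removal of higher terms by the Jacobian ideal [10, 11], and K. Saito's work on weighted homogeneous singularities [12, 13]. To our knowledge their application to difference schemes, and the resulting classification, are new.

Section 2 sets up the formalism, and Section 3 treats the heat equation with an arbitrary scheme. Section 4 contains the general criterion. Section 5 deals with scale invariant equations. The Conclusions discuss the scope of the results.

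## 2. Symmetries of linear difference schemes

Let $\sigma_i(h)$ be analytic at $h=0$, zero there, and positive for small $h>0$. A *local operator* is a finite sum of terms $c(h)x^\alpha T^a$ with $c$ meromorphic at $0$. Its *degree* is its degree in $x$. Put

$$q_i=\frac{T_i-1}{\sigma_i},\qquad y_i=x_iT_i^{-1},\qquad B=\mathbb C\{h\}[q_1,\dots,q_n,T_1^{-1},\dots,T_n^{-1}],$$

where $\mathbb C\{h\}$ denotes convergent power series. For $b\in B$ write $b_i=\partial b/\partial q_i$ and $\dot b=\partial b/\partial h$, with $q$ and $h$ as the independent variables. Since $[q_i,y_j]=\delta_{ij}$, the Leibniz rule takes the form

$$b\,y_i=y_i\,b+b_i. \tag{2.1}$$

Let $\mathcal A=\bigoplus_\alpha y^\alpha B$. Setting $h=0$, $y=x$, $q=\partial$ sends $X\in\mathcal A$ to an element $X^0$ of the algebra $W$ of differential operators with polynomial coefficients, and $Xu\to X^0u$ for smooth $u$. Every nonzero local operator is $h^mX$ with $m\in\mathbb Z$, $X\in\mathcal A$ and $X^0\ne0$. So $\mathcal A$ consists of exactly the local operators that have a continuous limit. A *scheme* for (1.1) is any $F\in B$ with $F^0=f$.

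To include operators such as $\beta$ we pass to

$$\hat B=\mathbb C[q][[h]],\qquad \hat{\mathcal A}=\bigoplus_\alpha y^\alpha\hat B .$$

A series $b\in\hat B$ is *convergent* if, on each bounded set of $q$, it converges for small $h$. It then acts on $e^{k\cdot x}$, for small $h$, as multiplication by its value at $q_i=(e^{\sigma_ik_i}-1)/\sigma_i$. Differentiation in $k$ extends the action to all exponential polynomials.

The derivative $\partial_i$ is the series $p_i=\sigma_i^{-1}\log(1+\sigma_iq_i)$. A scheme has *order of accuracy* at least $r$ if $F\equiv f(p)\pmod{h^r}$. For $N\ge1$ we shall use the discrete derivatives

$$Q_i=\sum_{j=1}^{N+1}\frac{(-\sigma_i)^{j-1}q_i^j}{j}\equiv p_i \pmod{h^{N+1}}. \tag{2.2}$$

An operator $X$ is a *symmetry* of $F$ if $FX=X'F$ for some $X'$ in the same algebra. Then $(Xu)\partial_u$ is an evolutionary symmetry of (1.2). Left multiples of $F$ are *trivial* symmetries. The symmetries in $\hat{\mathcal A}$ modulo the trivial ones form an associative algebra $\mathcal S(F)$. In the same way the symmetries of (1.1) in $W$ give an algebra $\mathcal S(f)$, which includes the generalised symmetries with polynomial coefficients.

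We use two notions of survival.

- $F$ **keeps** a symmetry $X$ of (1.1) if $X$ is the limit of a local symmetry of $F$ of no higher degree.
- $F$ **preserves the symmetry algebra** if there is a unital homomorphism $\Phi:\mathcal S(f)\to\mathcal S(F)$ that does not raise degrees and satisfies $\Phi(X)^0=X$.

The second is the property obtained in [1], [4]–[7]. The condition on degrees says that the lattice operator grows no faster in $x$ than its limit. We return to it in Section 5.4.

By (2.1), an operator $X=\sum y_ia_i+b$ satisfies $FX=XF+\sum a_iF_i$. So the symmetries of degree at most one are governed by the single determining equation

$$\sum_i a_iF_i=\lambda F. \tag{2.3}$$

**Lemma 1.** *Let $N\ge1$. Every solution in $\hat B$ of a finite homogeneous linear system over $B$ is congruent modulo $h^N$ to a solution in $B$. In particular, every symmetry of $F$ in $\hat{\mathcal A}$ is congruent modulo $h^N$ to a local symmetry of no higher degree.*

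*Proof.* The ring $\hat B$ is the $h$-adic completion of the Noetherian ring $B$, so it is flat over $B$. Hence every solution in $\hat B$ is a finite $\hat B$-linear combination of solutions in $B$ [14, Theorems 8.8 and 7.6]. Truncate the coefficients of this combination modulo $h^N$.

In $FX=X'F$ the operators $X$ and $X'$ have equal degree. By (2.1), this equation is a finite homogeneous linear system over $B$ for their coefficients. ∎

Define the ideals and the module

$$J=(f_1,\dots,f_n)\subset\mathbb C[q],\qquad I=(F,F_1,\dots,F_n)\subset\hat B,\qquad \Theta=\hat B/I .$$

Let $\mathfrak g$ be the space of symmetries of (1.1) of degree at most one, and $\mathfrak g_F$ the subspace kept by $F$.

**Lemma 2.** *The quotient $\mathfrak g/\mathfrak g_F$ is isomorphic to the kernel of multiplication by $h$ on $\Theta$.*

*Proof.* An element of $\mathfrak g$ gives polynomials with $\sum a_if_i=\lambda f$. Then $\sum a_iF_i-\lambda F=hm$ for some $m\in\hat B$, and the class of $m$ in $\Theta$ is annihilated by $h$. This class vanishes exactly when $a_i,\lambda$ can be corrected by multiples of $h$ to a solution of (2.3). By Lemma 1, that means the symmetry is kept.

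Conversely, suppose $hm=\sum a_iF_i-\lambda F$ with $a_i,\lambda\in\hat B$. Then $\sum x_ia_i^0$ belongs to $\mathfrak g$ and is sent to the class of $m$. ∎

## 3. Discrete heat equation

Let $F$ be any scheme for $u_t=u_{xx}$, explicit or implicit, with any number of time levels. The Crank–Nicolson scheme is an example that is not written as $\Delta_t-\Delta_x^2$.

Let $F_t$ and $F_x$ be the derivatives of $F$ with respect to $q_t$ and $q_x$. Since $F_t^0=1$, the series $1/F_t$ exists and is convergent. Equation (2.3) has the solution $a_x=1$, $a_t=-F_x/F_t$, $\lambda=0$. It gives

$$\Gamma=y_x-y_t\frac{F_x}{F_t},\qquad [F,\Gamma]=0,\qquad [q_x,\Gamma]=1,\qquad \Gamma^0=x+2t\partial_x .$$

Consequently the operators

$$1,\qquad q_x,\qquad \Gamma,\qquad q_x^2,\qquad \Gamma q_x+\tfrac12,\qquad \tfrac14\Gamma^2 \tag{3.1}$$

commute with $F$. Their limits are, on solutions, the six standard generators of the heat algebra. Both sets consist of the same quadratic expressions in a canonical pair, so they have the same commutation relations. The conclusion of [4] therefore holds for every scheme. There is also a local Galilei boost, namely $\Gamma F_t=y_xF_t-y_tF_x$.

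The reason is that $F=P_t-P_x^2$, with $P_x=q_x$ and $P_t=F+q_x^2$. The operator $P_t$ is a discrete time derivative, but it involves the shifts in both directions. We now show that such mixed derivatives account for all cases in which the algebra is preserved.

## 4. Mixed discrete derivatives and symmetries of arbitrary schemes

Let $P_1,\dots,P_n\in\hat B$ satisfy $P_i^0=q_i$. The Jacobian matrix $(\partial P_i/\partial q_j)$ is invertible over $\hat B$. Its inverse $(\beta_{ij})$ replaces the operator $\beta$ of [4]. Put

$$Y_j=\sum_k y_k\beta_{kj}.$$

By (2.1), $[P_i,Y_j]=\delta_{ij}$ and $[Y_i,Y_j]=\sum_k y_kc_k$ for some $c_k\in\hat B$. By the Jacobi identity this last commutator commutes with every $P_l$. So $\sum_k(\partial P_l/\partial q_k)c_k=0$ for all $l$, and the $c_k$ vanish. We obtain a homomorphism

$$\Phi:W\to\hat{\mathcal A},\qquad \partial_i\mapsto P_i,\qquad x_i\mapsto Y_i. \tag{4.1}$$

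It does not raise degrees, and $\Phi(X)^0=X$.

Let $\hat W$ be the algebra of series $\sum h^jX_j$ with $X_j\in W$ of bounded degree. Solving order by order in $h$ shows that $\Phi$ extends to a degree preserving isomorphism $\hat W\to\hat{\mathcal A}$.

**Theorem 1.** *For a scheme $F$ the following are equivalent:*

1. *$F$ preserves the symmetry algebra;*
2. *$F=U\,f(P_1,\dots,P_n)$ for some $U,P_i\in\hat B$ with $U^0=1$ and $P_i^0=q_i$;*
3. *$\dot F\in I$.*

*When they hold, $U$ and the $P_i$ can be chosen convergent. The symmetries of $F$ are exactly the series $\sum h^j\Phi(X_j)$ of bounded degree in which each $X_j$ is a symmetry of (1.1). Moreover $F$ keeps every symmetry $X$ of (1.1): for each $N$, some exact local symmetry agrees with $\Phi(X)$ modulo $h^N$.*

*Proof.* (1)⇒(2). The image of $\partial_i$ has a representative $P_i\in\hat B$. After subtracting a multiple of $F$ we may assume $P_i^0=q_i$. Since $f(\partial)$ is zero in $\mathcal S(f)$, we have $f(P)=VF$ with $V\in\hat B$. At $h=0$ this gives $V^0=1$. Take $U=V^{-1}$.

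(2)⇒(1). The isomorphism (4.1) sends $f$ to $U^{-1}F$, and hence the left ideal $\hat Wf$ onto $\hat{\mathcal A}F$. It therefore matches symmetries with symmetries, and trivial ones with trivial ones. A series in $\hat W$ is a symmetry of $f$ exactly when each of its coefficients is. This proves (1) and the description of the symmetries of $F$. The last assertion of the theorem then follows from Lemma 1.

(2)⇒(3). Condition (3) does not change if $q$ is replaced by any variables $P$ with $P^0=q$. Indeed, by the chain rule, $I$ stays the same and $\dot F$ changes by a combination of the $F_i$. In the variables $P$ of (2) we have $\dot F=(\dot U/U)F\in I$.

(3)⇒(2). By Lemma 1 there is a relation $e\dot F+\sum v_iF_i=\lambda F$ with coefficients in $B$ and $e^0=1$. Dividing by $e$ and renaming, we get

$$\dot F+\sum_i v_iF_i=\lambda F \tag{4.2}$$

with convergent coefficients. Define $P_j$ and $U$ by the Cauchy problems

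$$\dot P_j+\sum_i v_i\frac{\partial P_j}{\partial q_i}=0,\quad P_j^0=q_j;\qquad\quad \dot U+\sum_i v_iU_i=\lambda U,\quad U^0=1 .$$

Recursion on the powers of $h$ gives unique solutions in $\hat B$. They are convergent by the Cauchy–Kovalevskaya theorem. Both $F$ and $Uf(P)$ solve (4.2) with initial value $f$, so they coincide. ∎

We can now decide when the choice of scheme is irrelevant.

**Theorem 2.** *If $f,f_1,\dots,f_n$ have no common zero in $\mathbb C^n$, every scheme for (1.1) preserves the symmetry algebra and keeps every symmetry. Otherwise there are schemes of every order of accuracy that fail to keep some symmetry of degree one, and so do not preserve the algebra.*

*Proof.* In the first case the Nullstellensatz gives $(f,f_1,\dots,f_n)=(1)$. Then $I$ contains an element congruent to $1$ modulo $h$, which is a unit. So condition (3) of Theorem 1 holds.

In the second case take $F=f(Q)+h^N$, with $Q$ as in (2.2). This scheme has order $N$, and $I$ is generated by $F$ and the $f_i(Q)$. A polynomial has finitely many critical values, so $\rho(f)\in J$ for some nonzero polynomial $\rho$ in one variable. Hence $\rho(-h^N)\in I$, and $h$ acts nilpotently on $\Theta$. But $\Theta/h\Theta=\mathbb C[q]/(f,J)$ is nonzero. Thus $h$ has a nonzero kernel on $\Theta$, and Lemma 2 applies. ∎

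The first case contains every evolution equation $u_t=a(\partial_x)u$ in any dimension, in particular the heat and free Schrödinger equations. It also contains the Klein–Gordon and Helmholtz equations with a nonzero constant term.

## 5. Scale invariant equations

The wave and Laplace equations belong to the second case of Theorem 2. However, the scheme used in its proof adds a mass term, which ordinary discretisations do not. We now consider the schemes that respect dimensional analysis.

Give $q_i$ a positive integer weight $w_i$, and let $f$ be weighted homogeneous of weight $d$. Then $f\in J$ by Euler's identity, and (1.1) has the dilation symmetry

$$D=\sum_i w_ix_i\partial_i,\qquad fD=(D+d)f.$$

We call a scheme *self-similar* if

$$\sigma_i=c_ih^{w_i},\qquad F=h^{-d}A(T_1,\dots,T_n),$$

where the $c_i>0$ are constants and the Laurent polynomial $A$ does not depend on $h$. These are the usual schemes with fixed mesh ratios.

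Put $G(q)=A(1+c_1q_1,\dots,1+c_nq_n)$ and $h^wq=(h^{w_i}q_i)_i$. Then

$$F=h^{-d}G(h^wq)=f+\sum_{j\ge1}h^jg_j, \tag{5.1}$$

where $g_j$ has weight $d+j$. An expansion of the same form holds in the variables $p$.

### 5.1 The dilation and the number of lost symmetries

Let $M=\mathbb C[q]/J$, graded by weight. The critical set of $f$ is closed and invariant under the scaling, so there are three cases.

- It is empty. Then $M=0$.
- It has positive dimension. Then $M$ has nonzero parts of arbitrarily large weight.
- It is the origin. Then $M$ has Hilbert series $\prod_i(1-z^{d-w_i})/(1-z^{w_i})$ [10, §12]. Its dimension $\mu$ and its top weight $s$ are

$$\mu=\prod_i\Big(\frac d{w_i}-1\Big),\qquad s=\sum_i(d-2w_i). \tag{5.2}$$

**Theorem 3.** *For a self-similar scheme the following are equivalent: it preserves the symmetry algebra; it keeps every symmetry; it keeps $D$. If the origin is an isolated critical point of $f$, then*

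$$\dim\mathfrak g/\mathfrak g_F=\mu-\tau,\qquad \tau=\dim\mathbb C[[q]]/(G,G_1,\dots,G_n). \tag{5.3}$$

*Proof.* By Theorem 1, the equivalence follows once we show that keeping $D$ implies $\dot F\in I$. If $D$ is kept, (2.3) has a solution with $a_i=w_iq_i+hv_i$ and $\lambda=d+h\nu$. On the other hand, (5.1) gives

$$\sum_i w_iq_iF_i=dF+h\dot F .$$

Subtracting this from (2.3) and dividing by $h$ yields $\dot F+\sum v_iF_i=\nu F$, as required.

For (5.3), let $K$ be the ideal spanned by the monomials of weight greater than $s$. Such a monomial $m$, of weight $k$, equals $\sum a_if_i$ with $a_i$ of weight $k-d+w_i$. The remainder $m-\sum a_iG_i$ contains only weights greater than $k$. Iterating, we obtain $m=\sum a_iG_i$ with formal series $a_i$ containing only weights at least $k-d+w_i$. Replacing $q$ by $h^wq$ and dividing by $h^k$ shows that $m\in I$ as well.

With the finite dimensional algebra $R=\mathbb C[q]/K$ we therefore have

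$$\Theta=R[[h]]/(F,F_1,\dots,F_n),\qquad \tau=\dim R/(G,G_1,\dots,G_n).$$

In particular $\Theta$ is finitely generated over $\mathbb C[[h]]$. Once $h$ is inverted, $q\mapsto h^wq$ is an automorphism of $R((h))$ that carries the second ideal to the first. So $\Theta$ has rank $\tau$. Also $\Theta/h\Theta=M$ has dimension $\mu$. By the structure theorem for finitely generated $\mathbb C[[h]]$-modules, the kernel of $h$ on $\Theta$ has dimension $\mu-\tau$. Lemma 2 finishes the proof. ∎

A lost dilation cannot be recovered by allowing growing stencils or an irregular dependence on $h$. Suppose that, along a sequence $h\to0$, equation (2.3) has solutions $a_i\in\mathbb C[[q]]$ converging coefficientwise to $w_iq_i$. The series $V_i(q)=h^{w_i}a_i(h^{-w}q)$ solve $\sum V_iG_i\in(G)$. Their truncations to weights at most $w_i$ converge to $w_iq_i$.

The truncations of all solutions of this equation form a finite dimensional vector space, which is closed. So some solution has $V_i=w_iq_i+{}$terms of higher weight. Then $h^{-w_i}V_i(h^wq)$ solves (2.3) in $\hat B$, and $D$ is kept by Lemma 1.

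### 5.2 Order of accuracy and classification

Define $\kappa=\sup\{j:M_{d+j}\ne0\}$. In the three cases above,

$$\kappa=-\infty,\qquad \kappa=+\infty,\qquad \kappa=(n-1)d-2\sum_iw_i, \tag{5.4}$$

respectively.

**Theorem 4.** *Let $r\ge1$. All self-similar schemes of order of accuracy at least $r$ preserve the symmetry algebra if and only if $r>\kappa$.*

*Proof.* Let $r>\kappa$. We test condition (3) of Theorem 1 in the variables $p$, in which $F=f+\sum_{j\ge r}h^jg_j$. We look for

$$h\dot F=\sum_ia_iF_i,\qquad a_i=\sum_{j\ge r}h^ja_{ij},$$

with $a_{ij}$ of weight $w_i+j$. The coefficient of $h^j$ gives

$$\sum_ia_{ij}f_i=j\,g_j-\sum_i\sum_{r\le l\le j-r}a_{il}\frac{\partial g_{j-l}}{\partial p_i}.$$

The right side has weight $d+j>d+\kappa$, so it lies in $J$. The equations can therefore be solved successively. Each $a_i$ is divisible by $h$, so $\dot F\in I$.

Now let $r\le\kappa$. Choose $N\ge r$ and a polynomial $g\notin J$ of weight $d+N$. Consider any scheme of the form

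$$F=f(P)+h^Ng(P),\qquad P^0=q. \tag{5.5}$$

In the variables $P$, condition (3) reads $Nh^{N-1}g=\lambda F-\sum v_iF_i$. Since $F\equiv f\pmod{h^N}$, the coefficient of $h^{N-1}$ gives $Ng\in(f,J)=J$, a contradiction. With $P=Q$ from (2.2), the scheme (5.5) is self-similar and has order $N$. ∎

For an isolated critical point, $\kappa\le0$ means

$$\sum_i\Big(1-\frac{2w_i}{d}\Big)\le1.$$

Saito [13] proved that this sum is less than $1$ exactly for the simple singularities, and equal to $1$ exactly for the simple elliptic ones. Up to a holomorphic change of variables, and the addition of squares of the remaining variables, these are as follows.

| Type | Normal form |
|---|---|
| $A_k$, $k\ge1$ | $z_1^{k+1}$ |
| $D_k$, $k\ge4$ | $z_1^2z_2+z_2^{k-1}$ |
| $E_6,\ E_7,\ E_8$ | $z_1^3+z_2^4,\quad z_1^3+z_1z_2^3,\quad z_1^3+z_2^5$ |
| $\tilde E_6$ | $z_1^3+z_2^3+z_3^3+az_1z_2z_3,\quad a^3\ne-27$ |
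| $\tilde E_7$ | $z_1^4+z_2^4+az_1^2z_2^2,\quad a^2\ne4$ |
| $\tilde E_8$ | $z_1^3+z_2^6+az_1^2z_2^2,\quad 4a^3\ne-27$ |

Saito normalises the weights by $w_i\le d/2$, which can be achieved by a change of variables [12]. This does not alter the sum. Indeed, $\sum w_i/d$ is the divergence at the origin of any vector field $V$ with $V(f)=f$. Two such fields differ by a combination of the fields $f_i\,\partial/\partial q_j-f_j\,\partial/\partial q_i$, because the $f_i$ form a regular sequence, and such a combination has zero divergence at the origin.

Taking $r=1$ in Theorem 4 now gives the classification.

**Corollary.** *A scale invariant equation (1.1) has its symmetry algebra preserved by every self-similar scheme if and only if its symbol either has no critical point or has at the origin a singularity of type $A_k$, $D_k$, $E_6$, $E_7$, $E_8$, $\tilde E_6$, $\tilde E_7$ or $\tilde E_8$.*

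When all weights equal one, (5.4) reduces the list to:

- equations of first order;
- nondegenerate equations of second order, in any dimension;
- equations of order three or four in two variables, with distinct complex characteristics;
- equations of order three in three variables whose symbol defines a smooth cubic curve.

### 5.3 Examples

The wave and Laplace equations are of type $A_1$. For $n\ge3$, every self-similar scheme for them therefore carries the full conformal algebra, whatever the shape of its stencil. The linearised Kadomtsev–Petviashvili equation $u_{xt}+u_{xxxx}+u_{yy}=0$ is also of type $A_1$. The beam equation $u_{tt}+u_{xxxx}=0$ is of type $A_3$.

The orthotropic plate equation

$$u_{xxxx}+2a\,u_{xxyy}+u_{yyyy}=0$$

is of type $\tilde E_7$ for $a\ne\pm1$. At $a=1$ it becomes the biharmonic equation, whose symbol has two complex lines of critical points. Then $\kappa=\infty$, and no order of accuracy is sufficient.

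For explicit schemes, take $\sigma_i=h$ and $\delta_i=q_iT_i^{-1/2}$, so that $\delta_i^2$ is the central second difference. The thirteen-point scheme $(\delta_1^2+\delta_2^2)^2$ preserves the algebra by Theorem 1. The scheme

$$(\delta_1^2+\delta_2^2)^2+h^4\delta_1^4\delta_2^4$$

loses the dilation. It has the form (5.5), and $q_1^4q_2^4\notin J$ because $J\subset(q_1^2+q_2^2)$.

For $u_{xxxx}+u_{yyyy}+u_{zzzz}=0$ we have $\kappa=2$ and $\mu=27$. Every self-similar scheme of order three or more preserves the algebra. The second order scheme

$$F=\delta_1^4+\delta_2^4+\delta_3^4-h^2\delta_1^2\delta_2^2\delta_3^2 \tag{5.6}$$

has all the symmetries of the cube, yet it loses the dilation, because $q_1^2q_2^2q_3^2\notin J$.

### 5.4 Symmetry operators of higher degree

One may try to recover a lost dilation by adding terms of higher degree in $x$ that vanish with $h$. For a large class of equations this also fails.

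**Proposition.** *Let all $w_i=1$ and let the origin be an isolated critical point of $f$. Let $F$ be as in (5.5), with $g\notin J$ homogeneous of degree $d+N$ and $N\ge1$. Suppose that $n=2$, or that $n\ge3$ and $N\le2(d-3)$. Then no symmetry of $F$ in $\hat{\mathcal A}$, of any degree, has limit $D$.*

*Proof.* Suppose one does. Pulling back by (4.1), we get $(f+h^Ng)X=X'(f+h^Ng)$ in $\hat W$, with $X_0=D$ and $X'_0=D+d$. Since $gD=(D+d+N)g$, the coefficient of $h^N$ gives $Ng=X'_Nf-fX_N$. Hence there is $Z\in W$ with

$$Zf-g\in fW. \tag{5.7}$$

Let $W$ act on functions of $q$, with $\partial_i$ as multiplication by $q_i$ and $x_i=-\nabla_i$, where $\nabla_i=\partial/\partial q_i$. Taking homogeneous parts, we may assume that $Z$ raises the degree of polynomials by $N$. We show that (5.7) forces $g\in J$.

*Case $n=2$.* Here $f$ is a product of pairwise nonproportional linear forms. Put $V=\sum Z(q_i)\nabla_i$, and write $f=lm$ with $l$ linear. Applying (5.7) to the function $1/m$ shows that $mZ(l)=g$ on the line $l=0$. On that line we also have $V(f)=mV(l)=mZ(l)$. So $V(f)-g$ vanishes on every line of $f=0$ and is divisible by $f$. Thus $g\in J$.

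*Case $n\ge3$.* Choose $Z$ of the least possible order $k$ in $\nabla$. If $k\le1$, applying (5.7) to the constant $1$ gives $g\equiv Z(f)\pmod f$, so $g\in J$.

Suppose $k\ge2$, and let $a(q,\xi)$ be the principal symbol of $Z$. By (5.7), $[Z,f]-g\in fW$. The terms of order $k-1$ give

$$\sum_if_i\frac{\partial a}{\partial\xi_i}\equiv0\pmod f. \tag{5.8}$$

Put $e=\sum q_i\xi_i$, and let $H\subset\mathbb P^{n-1}$ be the smooth hypersurface $f=0$. By (5.8), the restriction of $a$ to $f=e=0$ is invariant under $\xi\mapsto\xi+t\nabla f$. It is therefore a section of $\mathrm{Sym}^kT_H\otimes\mathcal O_H(N)$.

If $k\ge3$, then $N<k(d-3)$, and this section vanishes. For $n=3$ the reason is that $T_H=\mathcal O_H(3-d)$. For $n\ge4$ it follows from a theorem of Höring, Liu and Shao [15, Theorem 1.3]: a smooth hypersurface $H$ of dimension at least two and degree $d\ge3$ satisfies

$$H^0\big(H,\mathrm{Sym}^k(T_H\otimes\mathcal O_H(d-3))\big)=0\qquad\text{for all }k\ge1.$$

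The complete intersection $f=e=0$ has dimension $2n-2$. It is smooth outside the set $q=0$, which has dimension $n<2n-2$, so it is reduced. Hence $a\equiv e\,a_1\pmod f$. Since $\sum f_i\,\partial e/\partial\xi_i=d\cdot f$ and $e$ is coprime to $f$, the symbol $a_1$ again satisfies (5.8).

Repeating the argument, we find for every $k\ge2$ that

$$a\equiv e^{k-2}\sum_{i,j}a_{ij}\xi_i\xi_j\pmod f,\qquad a_{ij}=a_{ji},\qquad \sum_ja_{ij}f_j=b_if,$$

for some polynomials $b_i$. Define

$$E=\sum_i q_i\nabla_i,\qquad Z_2=\sum_{i,j}\nabla_i\,a_{ij}\nabla_j-\sum_ib_i\nabla_i .$$

We have $Ef\in fW$. Also $Z_2f\in fW$, because each of the two sums in $Z_2$, composed with $f$, is congruent to $\sum b_if_i$ modulo $fW$. Subtracting from $Z$ the operator $E^{k-2}Z_2$ and a suitable element of $fW$ preserves (5.7) and lowers the order. This contradicts the choice of $Z$. ∎

The proposition applies to (5.6). For $n=2$ and $n=3$ it covers every $N\le\kappa$, since $\kappa=d-4$ and $\kappa=2(d-3)$ respectively. For $n\ge4$ and $d\ge4$ it covers $N=1$, and $M_{d+1}\neq0$ in that range.

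Thus, for homogeneous symbols with an isolated critical point and $d\ge4$, the Corollary remains true when symmetry operators of any degree are allowed. In two and three variables the same holds for the threshold of Theorem 4.

## 6. Conclusions

The independence of the discretisation found in [4] for the heat equation holds far beyond the choice of a discrete derivative. It extends to all consistent schemes exactly when the symbol defines a smooth hypersurface. For scale invariant equations and self-similar schemes, it also holds for the simple and simple elliptic singularities, and for no others. For the remaining scale invariant equations, order of accuracy greater than $\kappa$ guarantees preservation, and no lower order does.

As in [4], the generators that close exactly are in general convergent series in the difference operators. Whenever the algebra is preserved, Theorem 1 also gives generators with finite stencils. These are exact symmetries on all lattice functions, and they satisfy the continuous commutation relations up to any prescribed power of $h$.

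Our results concern a single equation with constant coefficients and symmetry operators with polynomial coefficients. We have not treated systems, potentials or boundary conditions, nor the integration of the algebra to a group. Outside the range of Section 5.4, the statements about loss of symmetries assume that the degree in $x$ is not raised, and we have not determined what happens without that assumption.
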